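# Efficient estimation and exact identifiability for nonlinear SPDEs from one trajectory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We observe finitely many Fourier modes of one trajectory of a semilinear stochastic PDE on a torus. The time horizon, diffusivity and noise level are fixed. We prove that this non-Markovian experiment is locally asymptotically mixed normal, compute its random Fisher information, and construct a jointly efficient estimator of the diffusivity and the nonlinear coefficients. We prove the periodic case of a conjecture of Cialenco and Glatt-Holtz on the Navier–Stokes viscosity. For reaction–diffusion systems we determine exactly what one trajectory identifies, and the exact cost of not knowing the reaction term. For scalar equations in dimensions two and three, we estimate the whole reaction function, up to an unidentifiable constant, at the parametric rate.

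## 1. Introduction

Consider
$$dX=(\theta\Delta X+F(X))\,dt+B\,dW$$
in dimension $d$, and observe the Fourier modes $|k|\le K$ on a fixed interval $[0,T]$. What can be learned about $\theta$ and $F$ as $K\to\infty$, and how precisely?

**Previous results.** For linear diagonalizable equations, Huebner and Rozovskii [HR] characterized the identifiable coefficients and proved that maximum likelihood is efficient. The recent information bounds in [ATW, PR] also concern linear equations, and rely on Gaussianity.

The nonlinear theory began with Cialenco and Glatt-Holtz [CG], who treated the two-dimensional Navier–Stokes equations. They proved asymptotic normality for a viscosity estimator that uses the unobserved modes. They conjectured it for the Galerkin estimator, which uses only the data [CG, §§1 and 4.3].

Pasemann and Stannat [PS] extended the method to a broad class of semilinear equations. For estimators using only the data, they obtained asymptotic normality for reaction–diffusion equations in $d=1$. Their error bounds are $K^{-2+\varepsilon}$ for $d\ge2$ and $K^{-1+\varepsilon}$ for Burgers' equation, whereas the linear benchmark is $K^{-(d+2)/2}$. Reaction parameters are fitted jointly in [PF], but their estimators are only shown to be bounded in probability. Diffusivity estimation from local measurements is treated in [ACP].

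Consistent estimation of a nonlinear reaction term has required an additional limit: small noise [IK], long time [HT], or small diffusivity or a growing domain [GR, G, AG]. Local asymptotic normality is known in such regimes [GR]. To our knowledge, no efficiency result was known for a nonlinear SPDE observed through finitely many modes on a fixed time interval.

**New results.**

1. A nonlinear Huebner–Rozovskii theory: local asymptotic mixed normality (LAMN), a sharp minimax bound, and an explicit efficient estimator (Theorem 1).
2. The periodic case of the conjecture in [CG], and the optimal rate and limit law for the Galerkin estimator of [PS] (Theorem 2).
3. A complete equivalence–singularity criterion for reaction–diffusion systems (Theorem 3).
4. Efficient estimation of $\theta$ when the reaction function is entirely unknown. The variance increases by exactly the factor $d^2/4$ for $2\le d\le5$ (Theorem 4).
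5. Nonparametric estimation of the reaction function, in supremum norm, at the parametric rate (Theorem 5).

We treat periodic boundary conditions and smooth initial data. The no-slip case of the conjecture in [CG] is not settled here.

**Borrowed ideas.** We use the Gaussian splitting of [CG, PS] and Bony's paralinearization [Bo]. The coupling in §5 adapts an idea from the ergodic theory of SPDEs, in which the high modes are driven by prescribed low modes [EMS, KS]. Stopping at a fixed information level, in §9, comes from sequential estimation [LS].

## 2. Setting and results

Give $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$ total mass one. Fields are $\mathbb R^n$-valued. We write $\langle\cdot,\cdot\rangle$ for the spatial $L^2$ product. The norms $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are taken over $[0,T]\times\mathbb T^d$.

A *multiplier of order $\mu$* is a matrix Fourier multiplier that preserves real fields and whose symbol is smooth and homogeneous of degree $\mu$ away from $0$. Let $\Pi$ be the identity or, for $n=d\ge2$, the Leray projection onto mean-zero divergence-free fields. A *term of order $\mu$* is a map $u\mapsto Mg(u)$, where $g:\mathbb R^n\to\mathbb R^{n'}$ is smooth and $M=\Pi M$ is a multiplier of order $\mu$.

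Let $A=(-\Delta)^{q/2}$, and let $\Lambda$ have symbol $\langle k\rangle=\max(1,|k|)$. The model is
$$dX=(-\theta AX+F(X))\,dt+\Lambda^{-r}dW,\qquad \theta>0. \tag{1}$$
Here $r\ge0$ is known, $W$ is a cylindrical Wiener process on $H=\Pi L^2$, and $X_0\in H$ is deterministic and smooth. The nonlinearity $F$ is a finite sum of terms with orders in $[0,m]$, where $m<q$. Put
$$s=r+\frac{q-d}2,\qquad \kappa=m+\frac{d-q}2=r+m-s .$$

We always assume $s>0$. The contraction principle then gives a pathwise unique continuous mild solution up to explosion. We assume that, under the true coefficients, there is almost surely no explosion on $[0,T]$. Under other coefficients an explosion is recorded as a cemetery observation.

The data are $(P_KX_t)_{t\le T}$, where $P_K$ projects onto $|k|\le K$.

Most results require $s>\kappa$. This is automatic for trace-class noise ($r>d/2$, as in [PS]) whenever $d\le2(q-m)$. That covers:

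- reaction–diffusion systems ($q=2$, $m=0$) for $d\le4$;
- Burgers' equation and two-dimensional Navier–Stokes ($q=2$, $m=1$);
- Cahn–Hilliard ($q=4$, $m=2$) for $d\le4$.

### 2.1 Parametric models

Let $\vartheta=(\vartheta_0,\dots,\vartheta_p)$ with $\vartheta_0=\theta$, and let
$$F_\vartheta=F_*+\sum_{i=1}^p\vartheta_iF_i .$$
Here $F_*$ is known and $F_i=M_ig_i$ is a known term of order $m_i$. Set $F_0(u)=-A\Pi u$, so that $M_0=-A\Pi$, $g_0(u)=u$ and $m_0=q$. We impose the Huebner–Rozovskii condition
$$\kappa_i:=m_i+(d-q)/2\ge0 .$$

For $\beta,\beta'>0$ define
$$\rho(\beta)=K^\beta,\quad \rho(0)=\sqrt{\log K},\qquad c(\beta,\beta')=\frac1{\beta+\beta'},\quad c(0,0)=1,\quad c(\beta,0)=c(0,\beta)=0 .$$
Put $\rho_i=\rho(\kappa_i)$ and $\boldsymbol\rho=\operatorname{diag}(\rho_i)$. The information matrix is
$$I_{ij}=\frac{c(\kappa_i,\kappa_j)}{2\theta}\int_0^T\!\!\int_{\mathbb T^d}\!\int_{\mathbb S^{d-1}}\operatorname{tr}(\sigma_i\sigma_j^*)\,d\omega\,dx\,dt,\qquad \sigma_i=M_i(\omega)\,Dg_i(X(t,x))\,\Pi(\omega), \tag{2}$$
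where $d\omega$ is surface measure. The entry $I_{00}>0$ is deterministic.

The estimator leaves a thin buffer below the observation cutoff. Put $L=K/\log K$ and $K'=K-2L$. Fix a smooth radial probability density $\phi$ supported in the ball of radius $1/2$. Let $S_\varrho$ be the multiplier with symbol $\mathbf 1_{\{|k|\le\varrho+L/2\}}*L^{-d}\phi(\cdot/L)$. This symbol equals $1$ for $|k|\le\varrho$ and $0$ for $|k|\ge\varrho+L$. Thus $U=S_{K-L}X$ is observable. Define
$$G_i=\rho_i^{-1}\Lambda^rP_{K'}F_i(U),\qquad \hat I_{ij}=\int_0^T\langle G_i,G_j\rangle\,dt,$$
$$\xi_i(\vartheta)=\int_0^T\big\langle G_i,\Lambda^rP_{K'}[\,dX+(\theta AX-F_\vartheta(U))\,dt\,]\big\rangle .$$
Let $\hat\vartheta$ solve the linear system $\xi(\hat\vartheta)=0$, with an arbitrary value if $\hat I$ is singular. When $\hat I$ is invertible,
$$\boldsymbol\rho(\hat\vartheta-\vartheta)=\hat I^{-1}\xi(\vartheta). \tag{3}$$

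Write $\mathbb P^K_\vartheta$ for the law of the data, and $\mathcal N$ for a standard normal vector independent of $W$.

**Theorem 1 (LAMN and efficiency).** *Let $s>\kappa$, in any dimension.*

*(a) For $h_K\to h$, the density of the absolutely continuous part satisfies, under $\mathbb P^K_\vartheta$,*
$$\log\frac{d\mathbb P^K_{\vartheta+\boldsymbol\rho^{-1}h_K}}{d\mathbb P^K_\vartheta}=h^\top\xi(\vartheta)-\tfrac12h^\top\hat Ih+o_P(1).$$
*Moreover, $(\xi(\vartheta),\hat I)\to(I^{1/2}\mathcal N,I)$ stably in law.*

*(b) Suppose $I$ is almost surely invertible. Then $\boldsymbol\rho(\hat\vartheta-\vartheta)\to I^{-1/2}\mathcal N$ stably. For all estimators $T_K$ and all bounded, continuous, symmetric $w\ge0$ with convex sublevel sets,*
$$\lim_{C\to\infty}\liminf_{K\to\infty}\sup_{|h|\le C}\mathbb E_{\vartheta+\boldsymbol\rho^{-1}h}\,w\big(\boldsymbol\rho(T_K-\vartheta)-h\big)\ \ge\ \mathbb E\,w(I^{-1/2}\mathcal N).$$
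*Equality holds for $T_K=\hat\vartheta$.*

For example, take a scalar reaction term $\sum_i\vartheta_if_i(u)$ in $d=2$. The diffusivity is estimated at rate $K^2$. The reaction coefficients are estimated at rate $\sqrt{\log K}$, with information $\frac\pi\theta\iint f_i'(X)f_j'(X)\,dx\,dt$.

### 2.2 The Galerkin estimator

Let $P$ project onto the first $N$ eigenfunctions of $A$ in $H$, and let $K^q$ be the $N$-th eigenvalue. For known $F$ and $b>0$, set
$$\check\theta=-\frac{\int_0^T\langle|\nabla|^{r+s+b}PX,\;dPX-PF(PX)\,dt\rangle}{\int_0^T\langle|\nabla|^{r+s+b}PX,\;APX\rangle\,dt}.$$
This is $\check\nu_N$ in [CG] and $\hat\theta_N^{\rm partial}$ in [PS], with $r=q\gamma$ and $r+s+b=q(1+2\alpha)$. Let $\theta^{\rm full}$ be the same expression with $F(X)$ in place of $F(PX)$.

**Theorem 2.** *Let $s>\kappa$, $d\le2(q-m)$ and $2m<q+1$. Then $\check\theta-\theta^{\rm full}=o_P(K^{-\kappa_0})$, and*
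$$K^{\kappa_0}(\check\theta-\theta)\Rightarrow N\Big(0,\ \frac{(b+\kappa_0)^2}{4b\kappa_0}\,I_{00}^{-1}\Big),\qquad \kappa_0=\frac{d+q}2 .$$

The choice $b=\kappa_0$ attains the bound of Theorem 1. For periodic two-dimensional Navier–Stokes the hypotheses read $\gamma>1/2$ and $\alpha>\gamma-1/2$. This contains the range $\gamma>1$ of the conjecture.

### 2.3 Unknown reaction functions

In the remaining theorems $\Pi$ is the identity, $f:\mathbb R^n\to\mathbb R^n$ is smooth, and
$$dX=(\theta\Delta X+f(X))\,dt+\Lambda^{-r}dW. \tag{4}$$
We write $\kappa_1=d/2-1$ and, for $d\ge2$, $\rho_1=\rho(\kappa_1)$.

**Theorem 3 (exact identifiability).** *Let $\mathbb P,\bar{\mathbb P}$ be the laws of the full trajectory for two non-explosive models $(\theta,f)$ and $(\bar\theta,\bar f)$ with the same initial value. If $\theta\ne\bar\theta$, they are singular. Suppose $\theta=\bar\theta$.*

*(a) If $d=1$, the laws are equivalent.*

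*(b) If $d\ge2$, let $E$ be the event that $\bar f-f$ is constant on $X([0,T]\times\mathbb T^d)$. The restrictions of the laws to $E$ are equivalent, and their restrictions to $E^c$ are singular.*

The new assertion is (b). A trajectory identifies $f$ on its range up to an additive constant, and identifies nothing more about $f$.

Next, let $(\tilde\theta,\tilde c)$ be the estimator of §2.1 computed *as if* $f(u)=cu$ with an unknown scalar $c$.

**Theorem 4 (semiparametric efficiency).** *Let $2\le d\le5$ and $s>d/2-1$. Whatever the true $f$,*
$$K^{(d+2)/2}(\tilde\theta-\theta)\Rightarrow N\Big(0,\frac{d^2}4I_{00}^{-1}\Big),\qquad I_{00}=\frac{nT|\mathbb S^{d-1}|}{2\theta(d+2)} .$$
*The same limit holds under the local alternatives of every submodel $f+\sum_i\vartheta_if_i$. The variance equals the minimax bound in the submodel $f(u)+\vartheta_1u$.*

So ignorance of $f$ costs nothing in $d=2$, and a factor $9/4$ in variance in $d=3$.

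**Theorem 5 (the reaction function at the parametric rate).** *Let $n=1$, $d\in\{2,3\}$, and let the noise be trace class, that is, $s>1$. Fix $J=[y_0,y_1]$. Let $\Omega_J$ be the event that $\min X_t<y_0$ and $\max X_t>y_1$ at some time $t$. There is an estimator $\hat f$, using only $P_KX$ and no knowledge of $\theta$, such that*
$$\mathbf 1_{\Omega_J}\sup_{y\in J}\big|\hat f(y)-(f(y)-f(y_0))\big|=O_P(1/\rho_1).$$

The event $\Omega_J$ is certain if $J\subset(\min X_0,\max X_0)$. The rate is optimal: by Theorem 1, it cannot be improved even in the submodel $f(u)+\vartheta_1u$.

## 3. Preliminaries

The symbol $\lesssim$ allows an almost surely finite random constant, independent of $K$, of time and of frequency indices. The number $\varepsilon>0$ is arbitrarily small and may change between lines.

Let $\Delta_j$ be radial Littlewood–Paley blocks. Let $\mathcal C^\sigma$ be the space of fields with $\sup_j2^{j\sigma}\|\Delta_jv\|_\infty<\infty$. Put
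$$\mathcal C^{\sigma-}=\bigcap_{\varepsilon>0}\mathcal C^{\sigma-\varepsilon},\qquad \|v\|_*=\sup_j2^{js}\|\Delta_jv\|_2,\qquad \mathcal J_\theta v(t)=\int_0^te^{-\theta(t-t')A}v(t')\,dt'.$$
We use the following standard facts [BCD, Ch. 2].

- If $M$ has order $\mu$, then $\|\Delta_jMv\|_\infty\le C2^{j\mu}\|\Delta_jv\|_\infty$. On the block $j\ge0$, the operator $e^{-\theta tA}$ has norm at most $Ce^{-c\theta t2^{jq}}$. Hence, locally uniformly in $\theta$,
$$\|\Delta_j\mathcal J_\theta Mv\|_\infty\le C2^{j(\mu-q)}\|\Delta_jv\|_\infty. \tag{5}$$
- The paraproduct $T_av=\sum_j(\Delta_{\le j-2}a)\Delta_jv$ has norm at most $C\|a\|_\infty$, both on $\mathcal C^\sigma$ and for $\|\cdot\|_*$. In Fourier variables,
$$\widehat{T_av}(k)=\sum_\ell\psi(\ell,k-\ell)\,\hat a(\ell)\,\hat v(k-\ell),$$
where $0\le\psi\le1$ and $\psi(\ell,k')=0$ unless $|\ell|\le\frac89|k'|$.
- (Bony–Meyer.) If $g$ is smooth and $v\in\mathcal C^\sigma$ with non-integer $\sigma>0$, then $g(v)\in\mathcal C^\sigma$ and $g(v)-T_{Dg(v)}v\in\mathcal C^{2\sigma}$.

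Write $a^{[L]}$ for a standard smooth low-pass truncation of $a$ with spectrum in $|\ell|\le L$. If $a\in\mathcal C^{s-}$, then $\|a-a^{[L]}\|_\infty\lesssim L^{-s+\varepsilon}$.

The Euclidean kernel of $S_\varrho$, $\varrho\le K$, is a product of two functions with $L^2$ norms $O(K^{d/2})$ and $O(L^{-d/2})$. Therefore
$$\|S_\varrho\|_{L^\infty\to L^\infty}\le C(\log K)^{d/2}. \tag{6}$$

Split $X=Z+R$, where $Z_t=\int_0^te^{-\theta(t-t')A}\Lambda^{-r}dW_{t'}$. The modes $\hat Z_t(k)$ are centred Gaussian, and independent apart from the relation $\hat Z(-k)=\overline{\hat Z(k)}$. Their covariance is $v_k(t)\Pi(k)$, where $v_0(t)=t$ and
$$v_k(t)=\frac{1-e^{-2\theta|k|^qt}}{2\theta}\,|k|^{-2s-d}\qquad(k\ne0).$$

Consider a finite sum $\mathsf q=\sum_k\hat Z_t(k)^*c_k\hat Z_t(k-\ell)$ with deterministic matrices $c_k$. By Wick's formula, the term with index $k$ is correlated only with those with indices $k$ and $\ell-k$. Thus
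$$\mathbb E\mathsf q=\mathbf 1_{\ell=0}\sum_kv_k(t)\operatorname{tr}(c_k\Pi(k)),\qquad \operatorname{Var}\mathsf q\le C\sum_k|c_k|^2\big(\langle k\rangle\langle k-\ell\rangle\big)^{-2s-d}. \tag{7}$$

**Lemma 6.** *Almost surely:*

*(i) $\|Z\|_*<\infty$, $Z,X\in\mathcal C^{s-}$, and $R\in\mathcal C^{(s+q-m)-}$.*

*(ii) For smooth $g$, $g(X)\in\mathcal C^{s-}$ and $g(X)-T_{Dg(X)}Z\in\mathcal C^{(s+\min(s,q-m))-}$. In particular, $\|g(X)\|_*<\infty$.*

*(iii) For $P$ as in §2.2, $\|(1-P)Z\|_\infty\lesssim K^{-s+\varepsilon}$.*

*Proof.* Summing $v_k$ shows that the increments of $(1-P_{K-1})Z$ have variance at most
$$CK^{-2s+2\varepsilon}\big(|x-x'|+|t-t'|^{1/q}\big)^{2\varepsilon}.$$
The same bound holds for $(1-P)Z$, which is an independent summand of this field. It also holds for $\Delta_jZ$, with $K=2^j$. These fields vanish at $t=0$. Gaussian moment bounds, Kolmogorov's criterion and Borel–Cantelli give (iii) and $Z\in\mathcal C^{s-}$.

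By (7), $2^{2js}\|\Delta_jZ\|_2^2$ has bounded mean and variance $O(2^{-jd})$. Hence $\|Z\|_*<\infty$.

We have $R=e^{-\theta tA}X_0+\mathcal J_\theta F(X)$. By (5), boundedness of $X$ gives $R\in\mathcal C^{q-m}$, and $X\in\mathcal C^\sigma$ gives $R\in\mathcal C^{\sigma+q-m}$. Iteration proves (i). Paralinearization and $T_aX=T_aZ+T_aR$ give (ii). ∎

The next lemma handles random coefficients without any independence assumption.

**Lemma 7.** *Let $a\in\mathcal C^{s-}$ almost surely. Let $\zeta_\ell(t)\ge0$, possibly depending on $K$, satisfy $\mathbb E\zeta_\ell(t)^2\le C$. Then, for $\beta\ge0$,*
$$\int_0^T\sum_{|\ell|\le CK}\langle\ell\rangle^\beta|\hat a(t,\ell)|\,\zeta_\ell(t)\,dt\lesssim K^\varepsilon\big(1+K^{\beta+d/2-s}\big)\,\Xi_K,\qquad \sup_K\mathbb E\,\Xi_K<\infty .$$

*Proof.* By Cauchy–Schwarz, the left side is at most
$$\sup_t\|a_t\|_{H^{s-\varepsilon}}\int_0^T\Big(\sum_{|\ell|\le CK}\langle\ell\rangle^{2\beta-2s+2\varepsilon}\zeta_\ell^2\Big)^{1/2}dt .$$
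The first factor is finite. Bound the expectation of the second by Jensen's inequality. ∎

## 4. The information

**Proposition 8.** *Let $M,\tilde M$ be multipliers of orders $s+\beta$ and $s+\tilde\beta$, with $\beta,\tilde\beta\ge0$. Let $g,\tilde g$ be smooth. For each $t\le T$, in probability,*
$$\frac1{\rho(\beta)\rho(\tilde\beta)}\int_0^t\langle P_KMg(X),P_K\tilde M\tilde g(X)\rangle\,dt'\ \to\ \frac{c(\beta,\tilde\beta)}{2\theta}\int_0^t\!\!\int_{\mathbb T^d}\!\int_{\mathbb S^{d-1}}\operatorname{tr}\big(Ma\Pi\tilde a^*\tilde M^*\big),$$
*where $a=Dg(X)$ and $\tilde a=D\tilde g(X)$.*

*Proof.* Summing over blocks gives $\|P_KMv\|_2\le C\rho(\beta)\|v\|_*$. This norm is $o(\rho(\beta))$ if $v\in\mathcal C^\sigma$ for some $\sigma>s$. By Lemma 6(ii), we may therefore replace $g(X)$ and $\tilde g(X)$ by $T_aZ$ and $T_{\tilde a}Z$.

The left side is now a random sesquilinear form in the continuous fields $(a,\tilde a)$. Its norm is at most $C\|Z\|_*^2$, uniformly in $K$. The right side is a bounded deterministic form.

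The space of continuous fields is separable. So, with probability at least $1-\eta$, both $a$ and $\tilde a$ lie within $\eta$ of a fixed finite set of deterministic trigonometric polynomials in $x$ with coefficients continuous in time. It thus suffices to treat deterministic fields
$$a=\alpha(t')e^{i\ell\cdot x},\qquad \tilde a=\tilde\alpha(t')e^{i\tilde\ell\cdot x}.$$
For these, $T_aZ-aZ$ has finitely many modes, so we may use $aZ$ and $\tilde aZ$ instead.

Put $x_k=\langle k\rangle^{\beta+\tilde\beta-d}/(\rho(\beta)\rho(\tilde\beta))$ for $|k|\le K$. Then $\sum x_k\le C$ and $\max x_k\to0$. By (7), the variance is at most $C\sum x_k^2$, which tends to zero.

If $\ell\ne\tilde\ell$, the mean and the claimed limit both vanish. If $\ell=\tilde\ell$, the mean is
$$\frac1{2\theta}\sum_{0<|k|\le K}x_k\big(\Phi(k/|k|)+o_{|k|\to\infty}(1)\big)+o(1),\qquad \Phi(\omega)=\int_0^t\operatorname{tr}(M\alpha\Pi\tilde\alpha^*\tilde M^*)(\omega)\,dt'.$$
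Comparison with an integral in polar coordinates gives the limit. ∎

Define
$$\Gamma_i=\rho_i^{-1}\Lambda^rP_KF_i(X),\qquad \mu_i=\int_0^T\langle\Gamma_i,dW\rangle .$$
The multiplier $\Lambda^rM_i$ has order $s+\kappa_i$. Hence $\int_0^T\langle\Gamma_i,\Gamma_j\rangle dt\to I_{ij}$, and likewise on each interval $[0,t]$. Applying Proposition 8 at the cutoffs $K+L$ and $K'$ and subtracting gives
$$\|\Lambda^r(P_{K+L}-P_{K'})F_i(X)\|_2=o_P(\rho_i). \tag{8}$$

We use the stable martingale limit theorem [JS, Theorem IX.7.3] in the following form. Suppose continuous local martingales starting at zero have brackets converging in probability, at every time, to an absolutely continuous process $I(t)$. Suppose also that their brackets with each bounded martingale tend to zero. Then their terminal values converge stably to $I(T)^{1/2}\mathcal N$.

In the filtration of $W$, a bounded martingale is a constant plus $\int\langle\varphi,dW\rangle$ with $\|\varphi\|_2<\infty$. Almost surely, $\Gamma_i$ is bounded in $\|\cdot\|_2$ and each of its Fourier modes tends to zero. So $\Gamma_i\to0$ weakly, and $\int_0^t\langle\Gamma_i,\varphi\rangle\to0$. Consequently
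$$\mu\to I^{1/2}\mathcal N\quad\text{stably}. \tag{9}$$

## 5. Proof of Theorem 1

**Step 1: the buffer removes the unobserved modes.** Put $Y=X-U$. Its spectrum lies in $|k|>K-L$. By (6) and Lemma 6, $\|Y\|_\infty\lesssim K^{-s+\varepsilon}$. For smooth $g$ and $a=Dg(X)$, Taylor's formula gives
$$g(X)-g(U)=a^{[L]}Y+(a-a^{[L]})Y+O(|Y|^2).$$
The projection $P_{K'}$ annihilates the first term. The other two are $\lesssim K^{-2s+\varepsilon}$. Thus, for every term $Mg$ of order at most $m$,
$$\|\Lambda^rP_{K'}M(g(X)-g(U))\|_2\lesssim K^{r+m-2s+\varepsilon}=K^{\kappa-s+\varepsilon}\to0. \tag{10}$$
Also $P_{K'}F_0(U)=P_{K'}F_0(X)$. Together with (8), this yields $\|G_i-\Gamma_i\|_2=o_P(1)$. By (1),
$$\xi_i(\vartheta)=\int_0^T\langle G_i,dW\rangle+\int_0^T\langle G_i,\Lambda^rP_{K'}(F_\vartheta(X)-F_\vartheta(U))\rangle\,dt .$$
Using (10) once more, we obtain
$$\xi(\vartheta)=\mu+o_P(1),\qquad \hat I=I+o_P(1). \tag{11}$$
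With (9), this proves the stable convergence in (a).

**Step 2: a coupling that leaves the data unchanged.** Let $\vartheta'=\vartheta+\boldsymbol\rho^{-1}h_K$ and $\theta'=\vartheta'_0$. Let $\pi$ be the radial retraction onto the unit ball of $\mathbb R^n$. Define $D$ by
$$D=\mathcal J_{\theta'}(1-S_K)\Psi,\qquad \Psi=\sum_{i=0}^p(\vartheta_i'-\vartheta_i)F_i(X)+F_{\vartheta'}(X+\pi(D))-F_{\vartheta'}(X).$$
For each path, the functions $g(X+\pi(D))$ are globally Lipschitz in $D$. Since $m<q$, the right side is a contraction in a supremum norm with exponential time weight. Picard iteration gives a continuous adapted solution on $[0,T]$. By construction, $P_KD=0$.

Only blocks with $2^j\ge K/8$ contribute to $D$. Hence (5), (6) and Lemma 6 give
$$\|D\|_\infty\lesssim\sum_{i=0}^pK^{-\kappa_i}K^{m_i-q-s+\varepsilon}+K^{m-q+\varepsilon}\|D\|_\infty .$$
We have $m_i-s-\kappa_i=-r$, and the last term can be absorbed for large $K$. Therefore
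$$\|D\|_\infty\lesssim K^{-r-q+\varepsilon}.$$

Put $u=\Lambda^rS_K\Psi$, a continuous adapted process in a finite-dimensional subspace of $H$. The contribution of $F_{\vartheta'}(X+\pi(D))-F_{\vartheta'}(X)$ to $\|u\|_2$ is $\lesssim K^{r+m}\|D\|_\infty\lesssim K^{m-q+\varepsilon}$. Using (8), we get
$$\Big\|u-\sum_ih_i\Gamma_i\Big\|_2=o_P(1). \tag{12}$$

On $\{\|D\|_\infty\le1\}$, adding the equations for $X$ and $D$ shows that $X'=X+D$ satisfies
$$dX'=(-\theta'AX'+F_{\vartheta'}(X'))\,dt+\Lambda^{-r}(dW-u\,dt),\qquad P_KX'=P_KX .$$
Stop $u$ when its squared time-integrated norm reaches a level $l$. Apply Girsanov's theorem and pathwise uniqueness, and let $l\to\infty$. For every measurable set $B$ of observations this gives
$$\mathbb P^K_{\vartheta'}(B)\ge\mathbb E\big[\mathcal L_K\mathbf 1_B(P_KX)\big],\qquad \mathcal L_K=\mathbf 1_{\{\|D\|_\infty\le1\}}\exp\Big(\int_0^T\langle u,dW\rangle-\tfrac12\|u\|_2^2\Big). \tag{13}$$

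**Step 3: the likelihood of the data.** The variable
$$\lambda_K=\exp\big(h^\top\xi(\vartheta)-\tfrac12h^\top\hat Ih\big)$$
is a function of the data. By (11) and (12), $\mathcal L_K-\lambda_K=o_P(1)$. Both converge in law to
$$\lambda=\exp\big(h^\top I^{1/2}\mathcal N-\tfrac12h^\top Ih\big),$$
which is positive and has mean one. Since $\mathbb E\mathcal L_K\le1$, Fatou's lemma gives $\mathbb E\mathcal L_K\to1$. Thus $\mathcal L_K$ is uniformly integrable along any sequence $K\to\infty$.

Let $p_K$ be the density in (a), and put $\bar{\mathcal L}_K=\mathbb E[\mathcal L_K\mid P_KX]$. By (13), $p_K\ge\bar{\mathcal L}_K$. Since $\mathbb Ep_K\le1$, it follows that $\mathbb E|p_K-\bar{\mathcal L}_K|\to0$. Because $\lambda_K$ is observable, for each constant $C$,
$$\mathbb E|\bar{\mathcal L}_K-\lambda_K\wedge C|\le\mathbb E|\mathcal L_K-\lambda_K\wedge C|\le\mathbb E(\mathcal L_K-C)_++o(1).$$
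Letting $C\to\infty$ gives $p_K-\lambda_K=o_P(1)$. As $\lambda>0$, we may take logarithms. This proves (a).

**Step 4: efficiency.** The limit law of $\hat\vartheta$ follows from (3). The inequality in (b) is the local asymptotic minimax theorem for families satisfying (a) with positive definite $I$ [J]. For any $h_K\to h$, Le Cam's third lemma shows that the risk of $\hat\vartheta$ converges to
$$\mathbb E[\lambda\,w(I^{-1/2}\mathcal N-h)]=\mathbb E\,w(I^{-1/2}\mathcal N).$$
Compactness of $\{|h|\le C\}$ gives equality. ∎

## 6. Proof of Theorem 2

Since $P_{K-1}\le P\le P_K$ on $H$, Proposition 8 gives
$$K^{-2\beta}\big\||\nabla|^{s+\beta}PX\big\|_2^2\to\kappa_0I_{00}/\beta\qquad(\beta>0).$$
The denominator of the estimators corresponds to $\beta=(b+\kappa_0)/2$. The bracket of the martingale numerator of $\theta^{\rm full}-\theta$ corresponds to $\beta=b$. The martingale central limit theorem therefore gives the stated limit for $\theta^{\rm full}$.

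It remains to show, for each term $Mg$ of $F$, that
$$\mathcal E:=\int_0^T\langle w,g(X)-g(PX)\rangle\,dt=o_P(K^b),\qquad w=M^*|\nabla|^{r+s+b}PX .$$

**Reduction to a bilinear expression.** Put $Y=(1-P)X$. Bernstein's inequality on each block and the assumption $d\le2(q-m)$ give
$$\|(1-P)R\|_\infty\lesssim K^{d/2-s-(q-m)+\varepsilon}\le K^{-s+\varepsilon}.$$
With Lemma 6(iii), this yields $\|Y\|_\infty\lesssim K^{-s+\varepsilon}$. Also $\|w\|_2\lesssim K^{b+\kappa+s}$.

Let $a=Dg(X)$. Taylor's formula, as in §5, gives
$$|\mathcal E|\lesssim\int_0^T\sum_{|\ell|\le K/2}|\hat a(t,\ell)|\,|\mathsf q_\ell(t)|\,dt+K^{b+\kappa-s+\varepsilon},\qquad \mathsf q_\ell=\int_{\mathbb T^d}e^{i\ell\cdot x}\,w\otimes Y\,dx. \tag{14}$$

**Only a thin shell contributes.** The spectrum of $w$ lies in $|k|\le K$, and that of $Y$ in $|k|\ge K$. So $\mathsf q_\ell$ involves only the shell $\big||k|-K\big|\le|\ell|$, which contains $O(K^{d-1}\langle\ell\rangle)$ lattice points.

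Let $\Sigma$ be the projection onto this shell; it commutes with $P$. Put $\eta=(\langle\ell\rangle/K)^{1/2}\ge K^{-d/2}$. Then
$$\mathbb E\|\Sigma Z_t\|_{L^2}^2\le CK^{-2s}\eta^2,\qquad \|\Sigma R_t\|_{L^2}\lesssim K^{-s-d/2+\varepsilon}. \tag{15}$$

Insert $X=Z+R$ in both factors of $\mathsf q_\ell$. Bound the three terms containing $R$ by Cauchy–Schwarz and (15).

In the remaining term, $PZ_t$ and $(1-P)Z_t$ are independent. The covariance operator of the latter has norm $O(K^{-2s-d})$. Conditioning on $PZ_t$ therefore bounds the second moment of this term by
$$CK^{-2s-d}\,K^{2(r+s+b+m)}\,K^{-2s}\eta^2 .$$
Since $r+m-s=\kappa$, the four bounds combine to
$$|\mathsf q_\ell(t)|\lesssim K^{b+\kappa-(d+1)/2+\varepsilon}\langle\ell\rangle^{1/2}\zeta_\ell(t),\qquad \mathbb E\zeta_\ell(t)^2\le C .$$

Now (14) and Lemma 7 with $\beta=1/2$ give
$$K^{-b}\mathcal E=O_P\big(K^{\kappa-(d+1)/2+\varepsilon}+K^{\kappa-s+\varepsilon}\big).$$
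The first exponent is negative because $2m<q+1$. The second is negative because $s>\kappa$. ∎

## 7. Proof of Theorem 3

By Proposition 8, $K^{-(d+2)}\|\Lambda^r\Delta P_KX\|_2^2$ converges in probability to a known positive constant divided by $\theta$. Different diffusivities therefore give singular laws.

Now let $\theta=\bar\theta$. Put $g=\bar f-f$ and $E_0=\{\|\Lambda^rg(X)\|_2<\infty\}$.

**Equivalence on $E_0$.** Apply Girsanov's theorem with the shift $\Lambda^rg(X)$, stopped when its squared time-integrated norm first exceeds $l$. This integral is left-continuous, so the stopped shift has squared norm at most $l$. We obtain an equivalent probability $\mathbb Q_l$.

On $\{\|\Lambda^rg(X)\|_2^2\le l\}$, the field $X$ solves the $\bar f$-equation driven by the shifted noise, which is a Wiener process under $\mathbb Q_l$. By pathwise uniqueness,
$$\bar{\mathbb P}(B)\ge\mathbb Q_l\big(X\in B,\ \|\Lambda^rg(X)\|_2^2\le l\big).$$
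Hence $\bar{\mathbb P}(B)=0$ implies $\mathbb P(B\cap E_0)=0$. By symmetry, the laws are equivalent on $E_0$.

If $d=1$, then $r<s$, and Lemma 6 shows that $E_0$ has full measure under both laws. This proves (a). In every dimension $E\subset E_0$, which proves the first half of (b).

**Singularity on $E^c$.** For $d\ge2$, define
$$T_K=\rho_1^{-2}\int_0^T\big\langle\Lambda^rP_Kg(X),\ \Lambda^rP_K[\,dX-(\theta\Delta X+f(X))\,dt\,]\big\rangle .$$
Riemann sums along a common subsequence give one version of $T_K$ valid under both laws. Its martingale part is $O_P(1/\rho_1)$. By Proposition 8, $T_K\to0$ in $\mathbb P$-probability, while in $\bar{\mathbb P}$-probability
$$T_K\to\frac{|\mathbb S^{d-1}|}{2\theta}\|Dg(X)\|_2^2 .$$

If this limit vanishes, then $Dg=0$ on the range of $X$, which is connected. Each component of $g$ maps that range onto an interval of critical values. By Sard's theorem the interval is a point. So the limit is positive on $E^c$.

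Choose a subsequence along which both convergences hold almost surely. The event $\{T_K\to0\}$ then separates the two laws on $E^c$. ∎

## 8. Proof of Theorem 4

Take $F_0=\Delta$ and $F_1=\mathrm{Id}$. Put
$$\bar c=\frac1{nT}\iint\operatorname{tr}Df(X)\,dx\,dt,\qquad a=Df(X)-\bar c\,\mathrm{Id}.$$
Then $\iint\operatorname{tr}a=0$. The function $\xi$ of the fitted linear model is affine in the parameter, so (3) may be evaluated at the random point $(\theta,\bar c)$. By (4) and (8),
$$\xi_i(\theta,\bar c)=\mu_i+o_P(1)+B_i/\rho_i,\qquad B_i=\int_0^T\langle\Lambda^{2r}P_{K'}F_i(X),\,f(X)-\bar cX\rangle\,dt .$$

**The bias is negligible.** We claim that $B_i=o_P(\rho_i)$ for $i=0,1$. The zero mode contributes $O_P(1)$. Consider the modes with $2^j\le|k|<2^{j+1}$ and $|k|\le K'$. Set
$$e=\kappa_i+\kappa_1=2r+m_i-2s .$$

By Lemma 6, replacing $X$ by $Z$ in the first factor and $f(X)-\bar cX$ by $T_aZ$ in the second costs $\lesssim2^{j(e-\min(s,2)+\varepsilon)}$. What remains is, up to sign,
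$$\int_0^T\sum_{|\ell|\le C2^j}\sum_{\iota,\iota'}\hat a_{\iota\iota'}(t,\ell)\,\mathsf q_\ell^{\iota\iota'}(t)\,dt,\qquad \mathsf q_\ell^{\iota\iota'}=\sum_k|k|^{2r+m_i}\psi(\ell,k-\ell)\,\overline{\hat Z_\iota(k)}\,\hat Z_{\iota'}(k-\ell).$$
Here $|k-\ell|\asymp2^j$. By (7), each $\mathsf q_\ell^{\iota\iota'}$ has standard deviation $O(2^{j(e-d/2)})$. By Lemma 7, the centred parts contribute $\lesssim2^{j(e-\min(s,d/2)+\varepsilon)}\,\Xi_{2^j}$.

The means vanish unless $\ell=0$ and $\iota=\iota'$. They contribute
$$\int_0^T\operatorname{tr}\hat a(t,0)\sum_k|k|^{e-d}\,\psi(0,k)\,\frac{1-e^{-2\theta|k|^2t}}{2\theta}\,dt .$$
The time-independent part integrates to zero by the choice of $\bar c$. The exponential part is $\lesssim2^{j(e-2)}$.

The hypotheses give $\min(s,2,d/2)>\kappa_1$. Summing over $j$, we obtain $B_i=O_P(1+K^{\kappa_i-\delta})$ for some $\delta>0$. This proves the claim.

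**The limit law.** The $2\times2$ matrix $I$ is deterministic. By (2),
$$z:=\frac{I_{01}}{I_{11}}=-\frac{d-2}d,\qquad I^{\rm eff}:=I_{00}-zI_{01}=\frac4{d^2}I_{00}.$$
Equation (3) now gives
$$\rho_0(\tilde\theta-\theta)=(\mu_0-z\mu_1)/I^{\rm eff}+o_P(1).$$
By (9), the limit is $N(0,1/I^{\rm eff})$. This variance is $(I^{-1})_{00}$, the bound of Theorem 1 for the submodel $f(u)+\vartheta_1u$.

Finally, enlarge this submodel by further reaction terms $f_i$. Both $I_{0i}$ and $I_{1i}$ are multiples of $\iint\operatorname{tr}Df_i(X)$, and (2) gives $I_{0i}=zI_{1i}$ for all $i\ge1$. By Le Cam's third lemma, a local alternative $h$ shifts the limit by exactly $h_0$. The estimation error thus has the same limit under every local alternative. ∎

## 9. Proof of Theorem 5

Write $\rho=\rho_1$. In this section, sums over $j$ run over $K^{0.9}\le2^j\le K/3$. The fields $V_j=\Lambda^r\Delta_jX$ are observable, and
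$$\|V_j\|_2^2\lesssim2^{j(d-2)},\qquad \sum_j2^{j(d-2)}\asymp\rho^2 .$$
Since $s>1$, the field $X$ is Lipschitz in space, uniformly in time, and $\|X-U\|_\infty\lesssim K^{-1}$.

**Step 1: a regression equation.** We claim that
$$dV_j=\big(\theta\Delta V_j+f'(X)V_j+\mathsf r_j\big)dt+\Delta_j\,dW,\qquad \|\mathsf r_j\|_\infty\lesssim2^{j(\kappa_1-1+\varepsilon)}. \tag{16}$$
Let $a=f'(X)$. Paralinearization gives
$$\Lambda^r\Delta_jf(X)=\sum_{|i-j|\le5}\Lambda^r\Delta_j\big[(\Delta_{\le i-2}a)\Delta_iX\big]+O\big(2^{j(r-2s+\varepsilon)}\big).$$
The field $a$ is Lipschitz, so $\|\Delta_{\le i-2}a-a\|_\infty\lesssim2^{-j}$. The kernel of $\Lambda^r\Delta_j$ has first absolute moment $O(2^{j(r-1)})$, so its commutator with $a$ has norm $\lesssim2^{j(r-1)}$ on $L^\infty$. Replace $\Delta_{\le i-2}a$ by $a$ and move $a$ outside. This proves (16).

**Step 2: every level carries enough information.** Divide $J$ into $\lceil\rho\rceil$ disjoint bins $J_i$ of equal width $\delta\asymp1/\rho$. Define
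$$\nu_i(t)=\sum_j\int_0^t\!\!\int_{\mathbb T^d}\mathbf 1_{J_i}(U)\,V_j^2 .$$
We claim that on $\Omega_J$ there is a random $c_*>0$ such that
$$\min_i\nu_i(T)\ge(c_*-o_P(1))\,\delta\rho^2. \tag{17}$$

Partition the torus into cubes $Q$ of side comparable to $K^{-0.6}$. The field $\tilde V_j=\Lambda^r\Delta_jZ$ is Gaussian and stationary in space. For $t\ge1/K$, its variance is at least $c_02^{j(d-2)}$. By Parseval's identity, its spatial covariance function has squared $L^2$ norm $O(2^{j(d-4)})$. Hence
$$\zeta_{j,Q}(t)=2^{-j(d-2)}|Q|^{-1}\int_Q\big(\tilde V_j^2-\mathbb E\tilde V_j^2\big)\,dx$$
has variance at most $C|Q|^{-1}2^{-jd}\le CK^{-0.3d}$.

These variables lie in the second Wiener chaos, so their sixth moments are $O(K^{-0.9d})$. There are $O(K^{0.6d}\log K)$ pairs $(j,Q)$. Therefore $\mathbb E\int_0^T\max_{j,Q}|\zeta_{j,Q}|\,dt\to0$.

Lemma 6 gives $\|V_j-\tilde V_j\|_\infty=o(2^{j\kappa_1})$. So, outside a set of times of measure $o_P(1)$,
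$$\int_QV_j^2\,dx\ge\frac{c_0}4\,2^{j(d-2)}|Q|\qquad\text{for all }j,Q. \tag{18}$$

On $\Omega_J$, continuity provides a time interval, a ball $B$ and a vector $z$ such that $X_t<y_0$ on $B$ and $X_t>y_1$ on $B+z$ throughout that interval. For $x\in B$, the Lipschitz function $\lambda\mapsto X_t(x+\lambda z)$, $0\le\lambda\le1$, crosses the middle third $J_i'$ of every bin. Integrating over $x\in B$ and $\lambda$ gives
$$|\{x:X_t(x)\in J_i'\}|\ge c_1\delta$$
for a random $c_1>0$ independent of $i$, $t$ and $K$.

Since $K^{-0.6}=o(\delta)$, every cube meeting this set lies in $\{U_t\in J_i\}$ for large $K$. Sum (18) over these cubes and over $j$, and integrate in time. This proves (17).

**Step 3: the estimator.** For $c>0$, let $\tau_i$ be the first time at which $\nu_i$ reaches $c\delta\rho^2$, capped at $T$. With $\tilde\theta$ from Theorem 4, define
$$\hat g_i=\frac1{c\delta\rho^2}\sum_j\Big(\int_0^{\tau_i}\langle\mathbf 1_{J_i}(U)V_j,dV_j\rangle-\tilde\theta\int_0^{\tau_i}\langle\mathbf 1_{J_i}(U)V_j,\Delta V_j\rangle\,dt\Big),$$
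$$\hat f_c(y)=\int_{y_0}^y\sum_i\hat g_i\mathbf 1_{J_i}(y')\,dy' .$$
Let $\hat c$ be the largest $c\in\{1,\frac12,\frac14,\dots\}$ with $\min_i\nu_i(T)\ge c\delta\rho^2$. Set $\hat f=\hat f_{\hat c}$, or $\hat f=0$ if there is no such $c$.

By (17), on $\Omega_J$ the value $\hat c$ lies in a fixed finite set, apart from an event of arbitrarily small asymptotic probability. It therefore suffices to bound the error for each fixed $c$, on the event $\{\min_i\nu_i(T)\ge c\delta\rho^2\}$. Since $\hat f_c$ is piecewise linear and $f$ is Lipschitz on $J$, we need only consider the endpoints of the bins.

**Step 4: the error.** Insert (16) into $\hat g_i$. There are three contributions.

The term $f'(X)V_j$ gives a weighted average of $f'(X)$ over points where $U\in J_i$. It differs from $f'$ on $J_i$ by $\lesssim\delta$. Its contribution to $\hat f_c(y)$ is thus $f(y)-f(y_0)+O_P(1/\rho)$.

The terms $\mathsf r_j$ and $(\theta-\tilde\theta)\Delta V_j$ contribute, uniformly in $y$, at most
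$$\frac1{c\rho^2}\sum_j\|V_j\|_2\big(\|\mathsf r_j\|_2+C4^j|\tilde\theta-\theta|\,\|V_j\|_2\big)=O_P\big(K^{-0.9+\varepsilon}+\rho^{-2}K^{(d-2)/2}\big)=O_P(1/\rho).$$
Here we used Theorem 4 and $d\le3$.

At the right endpoint of the $l$-th bin, the noise contributes $\mathcal M_l/(c\rho^2)$, where
$$\mathcal M_l=\sum_{i\le l}\sum_j\int_0^{\tau_i}\big\langle\Delta_j(\mathbf 1_{J_i}(U)V_j),dW\big\rangle .$$
The blocks have bounded spectral overlap and the bins are disjoint. So the bracket of $\mathcal M_l-\mathcal M_{l'}$ is at most
$$C\sum_{l'<i\le l}\nu_i(\tau_i)\le C\delta\rho^2(l-l').$$
The Burkholder–Davis–Gundy inequality gives $\mathbb E|\mathcal M_l-\mathcal M_{l'}|^4\le C(\delta\rho^2)^2(l-l')^2$. For partial sums satisfying this bound, the maximal inequality [Bi, Theorem 10.2] gives
$$\mathbb P\Big(\max_l|\mathcal M_l|>x\rho\Big)\le Cx^{-4}.$$
The noise contribution is therefore also $O_P(1/\rho)$. ∎

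## References

[ACP] R. Altmeyer, I. Cialenco, G. Pasemann. Parameter estimation for semilinear SPDEs from local measurements. *Bernoulli* 29 (2023).

[AG] R. Altmeyer, S. Gaudlitz. Nonparametric Bayesian inference for stochastic reaction-diffusion equations. arXiv:2507.06857.

[ATW] R. Altmeyer, A. Tiepner, M. Wahl. Optimal parameter estimation for linear SPDEs from multiple measurements. *Ann. Statist.* 52 (2024).

[BCD] H. Bahouri, J.-Y. Chemin, R. Danchin. *Fourier Analysis and Nonlinear Partial Differential Equations.* Springer, 2011.

[Bi] P. Billingsley. *Convergence of Probability Measures*, 2nd ed. Wiley, 1999.

[Bo] J.-M. Bony. Calcul symbolique et propagation des singularités pour les équations aux dérivées partielles non linéaires. *Ann. Sci. École Norm. Sup.* 14 (1981).

[CG] I. Cialenco, N. Glatt-Holtz. Parameter estimation for the stochastically perturbed Navier–Stokes equations. *Stochastic Process. Appl.* 121 (2011), 701–724.

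[EMS] W. E, J. Mattingly, Ya. Sinai. Gibbsian dynamics and ergodicity for the stochastically forced Navier–Stokes equation. *Comm. Math. Phys.* 224 (2001).

[G] S. Gaudlitz. Non-parametric estimation of the reaction term in semi-linear SPDEs with spatial ergodicity. arXiv:2307.05457.

[GR] S. Gaudlitz, M. Reiß. Estimation for the reaction term in semi-linear SPDEs under small diffusivity. *Bernoulli* 29 (2023), 3033–3058.

[HR] M. Huebner, B. Rozovskii. On asymptotic properties of maximum likelihood estimators for parabolic stochastic PDE's. *Probab. Theory Related Fields* 103 (1995), 143–163.

[HT] F. Hildebrandt, M. Trabs. Nonparametric calibration for stochastic reaction-diffusion equations based on discrete observations. arXiv:2102.13415.

[IK] I. Ibragimov, R. Khas'minskii. Estimation problems for coefficients of stochastic partial differential equations I–III. *Theory Probab. Appl.* 43–45 (1999–2001).

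[J] P. Jeganathan. Some asymptotic properties of risk functions when the limit of the experiment is mixed normal. *Sankhyā A* 45 (1983).

[JS] J. Jacod, A. Shiryaev. *Limit Theorems for Stochastic Processes*, 2nd ed. Springer, 2003.

[KS] S. Kuksin, A. Shirikyan. Stochastic dissipative PDE's and Gibbs measures. *Comm. Math. Phys.* 213 (2000).

[LS] R. Liptser, A. Shiryaev. *Statistics of Random Processes II*, 2nd ed. Springer, 2001.

[PF] G. Pasemann, S. Flemming, S. Alonso, C. Beta, W. Stannat. Diffusivity estimation for activator-inhibitor models. arXiv:2005.09421.

[PR] G. Pasemann, M. Reiß. Information bounds for inference in stochastic evolution equations observed under noise. arXiv:2505.14051.

[PS] G. Pasemann, W. Stannat. Drift estimation for stochastic reaction-diffusion systems. *Electron. J. Stat.* 14 (2020), 547–579.
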